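\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dLSI}{\delta_{\mathsf{LSI}}}

\title{A short proof of Courtade's interpolation between the\\ Logarithmic Sobolev and Entropy Power Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Courtade found a dimension-free inequality that ties Gross' logarithmic Sobolev inequality (LSI) to the convolution inequalities for entropy and Fisher information. He derived it from a strengthened entropy power inequality, which in turn rests on a long Gaussian optimality argument. We show that it is just the LSI, applied on each level set of the sum. The proof takes a few lines, holds in full generality, and uses no entropy power inequality. Together with a proof of the LSI, which we include, it fills about a page. It also gives an exact formula for the deficit, the cases of equality, and a version for any number of summands.
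\end{abstract}

\section{Introduction}

Let $X$ be a random vector on $\RR^d$ with density $f$. We write
\begin{align}
h(X)=-\int f\log f,\qquad N(X)=\frac{1}{2\pi e}e^{\frac2d h(X)},\qquad J(X)=\int\frac{|\nabla f|^2}{f}
\end{align}
for its entropy, entropy power and Fisher information. If $\gamma$ is the standard Gaussian measure and $p$ is the density of $X$ with respect to $\gamma$, the corresponding relative quantities are
\begin{align}
D(X)=\int p\log p\dd\gamma,\qquad I(X)=\int\frac{|\nabla p|^2}{p}\dd\gamma .
\end{align}
Gradients are weak gradients. A Fisher information is infinite unless the density exists and lies in $W^{1,1}_{\mathrm{loc}}$, in which case its gradient vanishes almost everywhere on its zero set. We put $D(X)=\infty$ if there is no density, and use the conventions $0/0=0\log0=0\cdot\infty=0$.

For independent centered $X,Y$, and for $\theta\in[0,1]$ and $\bar\theta=1-\theta$, the convolution inequalities of Stam \cite{stam} and Blachman \cite{blachman} take the form
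\begin{align}
D(\sqrt\theta X+\sqrt{\bar\theta}Y)&\le\theta D(X)+\bar\theta D(Y),\label{EPI}\\
I(\sqrt\theta X+\sqrt{\bar\theta}Y)&\le\theta I(X)+\bar\theta I(Y).\label{FII}
\end{align}
These are the entropy power inequality (EPI) and the Fisher information inequality (FII). Gross' logarithmic Sobolev inequality (LSI) \cite{gross} compares the two functionals with each other. It says that $D(X)\le\frac12I(X)$, and we denote its deficit by $\dLSI(X)=\frac12I(X)-D(X)$. Optimizing the LSI over dilations gives Stam's inequality $\mathsf p(X):=\frac1dN(X)J(X)\ge1$; see \cite{carlen}.

Courtade \cite{links} proved an inequality that interpolates among the LSI, the EPI and the FII (Theorem \ref{thm:main} below), and showed that it is equivalent to a reverse EPI (Theorem \ref{thm:REPI}). His proof starts from the strong EPI of \cite{strong}, which is established by the doubling method of Geng and Nair, weak convergence and semicontinuity arguments, and the classical EPI. He specializes it to an inequality for three summands, differentiates along the heat flow to reach the reverse EPI, and finally converts to relative quantities. In this note we replace the whole chain by one orthogonal change of variables and one use of the LSI.

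The ingredients are not new. The closest earlier work is by Aras, Lee, Pananjady and Courtade \cite{aras}, who apply an LSI to the posterior distributions of a parametric model and so recover Efroimovich's entropic form of the van Trees inequality \cite{efroimovich}. Our conditioning step is the same device. In fact, Efroimovich's inequality with parameter $X$ and observation $X+Y$ yields the reverse EPI, although \cite{aras} does not draw this consequence. Conditioning one rotated coordinate on the other is also familiar from work on the EPI; see Rioul \cite{rioul}, who bounds the resulting conditional entropy in the opposite direction. What we add is the observation that, in these coordinates, the conditional LSI is term by term the interpolation inequality. To our knowledge this has not been recorded. It makes the passage through the reverse EPI unnecessary, along with the moment estimate and the conversions that this passage requires.

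\subsection*{Organization}

Section \ref{sec:interp} contains the complete proof of the interpolation inequality, and Section \ref{sec:REPI} deduces the reverse EPI and FII by scaling. Section \ref{sec:apps} uses the same proof to find the cases of equality and to treat several summands. Section \ref{sec:conc} comments on the scope of the method.

\section{Main Results}

\subsection{The Interpolation Inequality}\label{sec:interp}

\begin{theorem}[Courtade {\cite[Theorem 1]{links}}]\label{thm:main}
If $X,Y$ are independent centered random vectors on $\RR^d$ and $\theta\in[0,1]$, then
\begin{align}
D(X)+D(Y)\le\frac{\bar\theta}{2}I(X)+\frac{\theta}{2}I(Y)+D(\sqrt\theta X+\sqrt{\bar\theta}Y).\label{main}
\end{align}
\end{theorem}

When the Fisher informations are finite, \eqref{main} says that the deficit in the EPI \eqref{EPI} is at most $\bar\theta\,\dLSI(X)+\theta\,\dLSI(Y)$. At $\theta=0$ and $\theta=1$ it is the LSI, with the same term added to both sides. Any proof must therefore use or reprove the LSI. We need nothing else, and we use it in the following homogeneous form.

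\begin{lemma}[Gross \cite{gross}]\label{lem:LSI}
If $g\ge0$ belongs to $L^1(\gamma)\cap W^{1,1}_{\mathrm{loc}}(\RR^k)$ and $m=\int g\dd\gamma$, then
\begin{align}
\int g\log g\dd\gamma\le m\log m+\frac12\int\frac{|\nabla g|^2}{g}\dd\gamma.\label{LSI}
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The endpoints are covered by Lemma \ref{lem:LSI}, so we may assume that $0<\theta<1$ and $I(X),I(Y)<\infty$. Let $p,q$ be the densities of $X,Y$ with respect to $\gamma$. Put $a=\sqrt\theta$, $b=\sqrt{\bar\theta}$ and
\begin{align}
U=aX+bY,\qquad V=bX-aY.
\end{align}
This change of variables is orthogonal, so it preserves $\gamma\otimes\gamma$, and it is its own inverse. Hence $(U,V)$ and $U$ have the Gaussian densities
\begin{align}
w(u,v)=p(au+bv)\,q(bu-av),\qquad r(u)=\int w(u,v)\dd\gamma(v).
\end{align}
Apply \eqref{LSI} to $w(u,\cdot)$ and integrate over $u$:
\begin{align}
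\iint w\log w\dd\gamma\dd\gamma\le\int r\log r\dd\gamma+\frac12\iint\frac{|\nabla_vw|^2}{w}\dd\gamma\dd\gamma.\label{slices}
\end{align}
This is \eqref{main}. Indeed, the first integral is $D(X)+D(Y)$, as one sees in the original variables, and the second is $D(U)$. For the third, introduce the scores $\xi=(\nabla p/p)(X)$ and $\eta=(\nabla q/q)(Y)$. They are independent, and they are centered because
\begin{align}
\EE\xi=\int\nabla p\dd\gamma=\int x\,p(x)\dd\gamma(x)=\EE X=0,\label{score}
\end{align}
and likewise for $\eta$. Since $(\nabla_vw/w)(U,V)=b\xi-a\eta$, the third integral is
\[
\EE|b\xi-a\eta|^2=\bar\theta I(X)+\theta I(Y).\qedhere
\]
\end{proof}

\begin{remark}
No regularity is hidden in these steps.
\begin{enumerate}
\item[(i)] The function $p(x)q(y)$ lies in $W^{1,1}_{\mathrm{loc}}(\RR^{2d})$, since its factors depend on separate variables. So does $w$, by linear change of variables. By Fubini's theorem, almost every slice $w(u,\cdot)$ satisfies the hypotheses of Lemma \ref{lem:LSI} and has gradient $\nabla_vw(u,\cdot)$.
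\item[(ii)] Since $s\log s\ge-1/e$, every integral in \eqref{slices} exists in $(-\infty,\infty]$, and Tonelli's theorem applies. Nothing is subtracted.
\item[(iii)] In \eqref{score}, $\nabla p\in L^1(\gamma)$ by Cauchy--Schwarz, and $xp\in L^1(\gamma)$ because $X$ has a mean. Thus, with $\phi$ the Gaussian density, the integrable function $p\phi$ has the integrable gradient $(\nabla p-xp)\phi$. Such a gradient integrates to zero.
\end{enumerate}
\end{remark}

To keep the argument self-contained, we recall the standard semigroup proof of the LSI, which is due to Bakry and \'Emery \cite{bakryemery}; see also \cite[Chapter 5]{BGL}.

\begin{proof}[Proof of Lemma \ref{lem:LSI}]
Write $\mathcal I(g)=\int|\nabla g|^2/g\dd\gamma$, which we may assume finite. Suppose first that $g$ lies between two positive constants, so that $\nabla g\in L^2(\gamma)$. Let
\begin{align*}
g_t(x)=P_tg(x)=\int g\big(e^{-t}x+\sqrt{1-e^{-2t}}\,y\big)\dd\gamma(y).
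\end{align*}
For $t>0$ the function $g_t$ lies between the same constants and is smooth with bounded derivatives. It satisfies $\partial_tg_t=\Delta g_t-x\cdot\nabla g_t$ and $\nabla g_t=e^{-t}P_t\nabla g$. Integration by parts, Cauchy--Schwarz for $P_t$, and the invariance of $\gamma$ give
\begin{align*}
-\frac{\mathrm d}{\mathrm dt}\int g_t\log g_t\dd\gamma
=e^{-2t}\int\frac{|P_t\nabla g|^2}{P_tg}\dd\gamma
\le e^{-2t}\int P_t\Big(\frac{|\nabla g|^2}{g}\Big)\dd\gamma
=e^{-2t}\,\mathcal I(g).
\end{align*}
In $L^2(\gamma)$ we have $g_t\to g$ as $t\to0$ and $g_t\to m$ as $t\to\infty$, so integrating over $t$ proves \eqref{LSI}. For general $g$, apply this to $g^{(n)}=\min(g,n)+1/n$. Then $\mathcal I(g^{(n)})\le\mathcal I(g)$ and $\int g^{(n)}\dd\gamma\to m$, and Fatou's lemma handles the left side.
\end{proof}

\subsection{The Reverse Inequalities}\label{sec:REPI}

In \cite{links} the next result comes first and Theorem \ref{thm:main} is derived from it. We go the other way, by the scaling argument of \cite[Proposition 1]{links}, which we reproduce.

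\begin{theorem}[Courtade {\cite[Theorem 2]{links}}]\label{thm:REPI}
If $X,Y$ are independent random vectors on $\RR^d$ with finite second moments and finite Fisher informations, then
\begin{align}
N(X+Y)&\le N(Y)\,\mathsf p(X)+N(X)\,\mathsf p(Y),\label{REPI}\\
\frac1{J(X+Y)}&\le\Big(\frac1{J(X)}+\frac1{J(Y)}\Big)\mathsf p(X)\,\mathsf p(Y).\label{RFII}
\end{align}
\end{theorem}

If one of the Fisher informations is infinite, the right side of \eqref{REPI} is read as $+\infty$ and there is nothing to prove.

\begin{proof}
By translation invariance we may center $X$ and $Y$. A random vector $Z$ with a density and a finite second moment satisfies
\begin{align}
D(Z)=\tfrac12\EE|Z|^2-h(Z)+\tfrac d2\log2\pi,\qquad I(Z)=J(Z)+\EE|Z|^2-2d.\label{convert}
\end{align}
In particular $h(X)$ and $h(Y)$ are finite, by the LSI. Apply Theorem \ref{thm:main} to $sX$ and $sY$, with $s>0$ and $\theta=\frac12$. The second moments cancel, leaving
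\begin{align}
h(X+Y)-h(X)-h(Y)\le\frac{J(X)+J(Y)}{4s^2}+\frac d2\log\frac{s^2}{\pi}-d.
\end{align}
The choice $s^2=(J(X)+J(Y))/(2d)$ gives
\begin{align}
d\,N(X+Y)\le N(X)N(Y)\big(J(X)+J(Y)\big),\label{REPI2}
\end{align}
which is \eqref{REPI}. Next, if $J(Z)<\infty$, then \eqref{convert} and the LSI for $sZ$ with $s^2=J(Z)/d$ give Stam's inequality $1/J(Z)\le N(Z)/d$, which is trivial when $J(Z)=\infty$. Taking $Z=X+Y$ and using \eqref{REPI2} proves \eqref{RFII}.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{The deficit and the cases of equality}

The proof of Theorem \ref{thm:main} contains only one inequality, so it shows exactly what is lost. We keep its notation, and let $V_u$ have the conditional law of $V$ given $U=u$. We also use Carlen's theorem \cite{carlen}: if $I(Z)<\infty$, then $\dLSI(Z)=0$ exactly when $Z$ is a translate of a standard Gaussian vector.

\begin{proposition}\label{prop:eq}
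In Theorem \ref{thm:main}, suppose that $0<\theta<1$ and $I(X),I(Y)<\infty$. Then
\begin{align}
\frac{\bar\theta}{2}I(X)+\frac\theta2I(Y)+D(U)-D(X)-D(Y)=\int\dLSI(V_u)\,r(u)\dd\gamma(u).\label{deficit}
\end{align}
Equality holds in \eqref{main} if and only if $X$ and $Y$ are Gaussian and their covariances $A$ and $B$ satisfy $\bar\theta A^{-1}+\theta B^{-1}=\mathrm I$.
\end{proposition}

\begin{proof}
All terms on the left are finite, by the LSI and Jensen's inequality $D(U)\le D(X)+D(Y)$. The deficit in \eqref{LSI} for $w(u,\cdot)$ is $r(u)\dLSI(V_u)$, which proves \eqref{deficit}. By Carlen's theorem, equality in \eqref{main} therefore means that
\begin{align*}
v\longmapsto\log w(u,v)=\log p(au+bv)+\log q(bu-av)
\end{align*}
is affine for almost every $u$ with $r(u)>0$.

Suppose this holds, and fix one such $u$. The two summands have a locally integrable sum, and each is bounded above by a locally integrable function, since $\log s\le s$. So $\log p$ and $\log q$ are locally integrable, and in particular $r>0$ almost everywhere. We may now differentiate $\log w$ twice in $v$, as a distribution on $\RR^{2d}$, to get
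\begin{align}
\bar\theta\,\nabla^2\log p(x)+\theta\,\nabla^2\log q(y)=0.\label{hess}
\end{align}
The variables are separated, so both Hessians are constant, and $X,Y$ are Gaussian. The Hessians are then $\mathrm I-A^{-1}$ and $\mathrm I-B^{-1}$, and \eqref{hess} is the stated condition. Conversely, Gaussians that satisfy the condition satisfy \eqref{hess}, so $\log w$ is affine in $v$.
\end{proof}

By the proof of Theorem \ref{thm:REPI}, it follows that equality holds in \eqref{REPI} exactly for Gaussian pairs such that $A^{-1}+B^{-1}$ is a multiple of the identity. For $d\ge2$ this differs from the condition for equality in the EPI $N(X+Y)\ge N(X)+N(Y)$, which is that $A$ and $B$ be proportional.

\subsection{Several summands and the entropic CLT}

\begin{proposition}
Let $X_1,\dots,X_n$ be independent centered random vectors on $\RR^d$ with $I(X_i)<\infty$, and let $\sum_ia_i^2=1$. Then
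\begin{align}
\sum_{i=1}^nD(X_i)\le\frac12\sum_{i=1}^n(1-a_i^2)I(X_i)+D\Big(\sum_{i=1}^na_iX_i\Big).\label{many}
\end{align}
\end{proposition}

\begin{proof}
Choose an orthogonal matrix $(o_{ji})$ with first row $(a_i)$. Repeat the proof of Theorem \ref{thm:main} with $U=\sum_ia_iX_i$ and $V=(\sum_io_{ji}X_i)_{2\le j\le n}$, using Lemma \ref{lem:LSI} on $\RR^{(n-1)d}$. The scores $\xi_i$ of the $X_i$ are independent and centered, so the last integral in \eqref{slices} becomes
\[
\sum_{j\ge2}\EE\Big|\sum_io_{ji}\xi_i\Big|^2=\sum_i\sum_{j\ge2}o_{ji}^2\,I(X_i)=\sum_i(1-a_i^2)I(X_i).\qedhere
\]
\end{proof}

If the $X_i$ are copies of $Z$ and $U_n=n^{-1/2}\sum_iX_i$, then \eqref{many} reads
\begin{align}
D(U_n)\ge D(Z)-(n-1)\,\dLSI(Z).
\end{align}
This is the short-time bound in the entropic central limit theorem that \cite[Theorem 4]{links} obtains by induction.

\section{Concluding Remarks}\label{sec:conc}

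The proof shows how the interpolation inequality sits beside the FII. The score of $(X,Y)$ has the component $a\xi+b\eta$ in the direction of $U$, and the component $b\xi-a\eta$ along the level sets of $U$. The argument of Stam and Blachman conditions the first component on $U$ and yields \eqref{FII}. Inserting the second component into the LSI yields \eqref{main}, and this is why the weights $\theta$ and $\bar\theta$ appear there in exchanged positions.

As noted in \cite{links}, taking $Y\sim N(0,t\mathrm I)$ in \eqref{REPI} gives $N(X+Y)\le N(X)+t\,\mathsf p(X)$, the tangent-line form of Costa's concavity of entropy power \cite{costa}. So this bound, too, follows from the LSI by conditioning on the sum. We do not reprove the strong EPI of \cite{strong}, which has other uses. It is simply not needed for Theorems \ref{thm:main} and \ref{thm:REPI}.

\end{document}
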